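\documentclass{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cY}{\mathcal Y}\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Kos}{Kos}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Sq}{Sq}
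\DeclareMathOperator{\aug}{aug}

\begin{document}

\title{The integral cohomology of the space of cubic surfaces with a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairs consisting of a smooth complex cubic surface and one of its $27$ lines form a variety which, by a theorem of Das, has the rational cohomology of $\PGL(4,\CC)$. We compute all of its integral cohomology groups, and the map induced on them by an orbit of $\SL(4,\CC)$. The torsion subgroup is $(\ZZ/2)^{200}\oplus(\ZZ/4)^{20}\oplus(\ZZ/8)^4\oplus(\ZZ/32)^4\oplus(\ZZ/5)^4$. As a consequence, the theorem of Das holds with coefficients in $\FF_\ell$ exactly when $\ell\ge7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\PP^{19}$ be the space of smooth complex cubic surfaces in $\PP^3$, and let $\tM$ be the space of pairs $(S,L)$ with $S\in M$ and $L$ a line on $S$. By the theorem of Cayley and Salmon, forgetting the line is a covering $\pi\colon\tM\to M$ of degree $27$.

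Vassiliev \cite{Vas} and Peters--Steenbrink \cite{PS} showed that an orbit map $\PGL(4,\CC)\to M$ is an isomorphism on rational cohomology. Das \cite[Theorem 1.1]{Das} proved the same for $\tM$, so that $\pi^*$ is a rational isomorphism too. Bergvall and Gounelas \cite{BG} then computed the rational cohomology of the moduli space of marked cubic surfaces as a $W(E_6)$-representation. This settles the rational question for every cover defined by marking lines; see also \cite{Das2}. Over $\ZZ$, Gorinov \cite{Gor} computed the pullbacks of certain linking classes along orbit maps (see also \cite{GK}). These results do not determine the torsion in $H^*(\tM;\ZZ)$ or the full image of the orbit map.

Our main result determines both. Put $G=\SL(4,\CC)$ and write $H^*(G;\ZZ)=\Lambda(a_3,a_5,a_7)$, where $a_{2i-1}$ transgresses to the Chern class $c_i$.

\begin{theorem}\label{main}
\begin{enumerate}
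\item[(a)] The group $H^i(\tM;\ZZ)$ vanishes for $i>19$. For $i\le19$ it is the direct sum of the cyclic groups counted in Table~\ref{answer}.
\item[(b)] The ring homomorphism $H^*(\tM;\ZZ)\to H^*(G;\ZZ)$ induced by an orbit map has the torsion subgroup as its kernel. Its image is the subring generated by
\[48a_3,\qquad 2a_5,\qquad 40a_7,\qquad 40a_5a_7.\]
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{3.2pt}
\begin{tabular}{c*{20}{r}}
\toprule
$i$     &0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\
\midrule
$\ZZ$   &1& & &1& &1& &1&1& &1& &1& & &1& & & & \\
$\ZZ/2$ & & &1&4&5&11&12&17&18&21&20&21&18&16&11&10&5&6&2&2\\
$\ZZ/4$ & & & & & & & & &1&1&4&2&4&1&3&1&2&1& & \\
$\ZZ/8$ & & & & &1&1&1&1& & & & & & & & & & & & \\
$\ZZ/32$& & &1& & & & &1& &1& & & & &1& & & & & \\
$\ZZ/5$ & & & & &1& & &1& &1& & &1& & & & & & & \\
\bottomrule
\end{tabular}
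\medskip
\caption{Multiplicities of the cyclic summands of $H^i(\tM;\ZZ)$.}\label{answer}
\end{table}

\begin{remark}
Tensoring (b) with $\QQ$ recovers the theorem of Das, which we do not use. We also find the cohomology ring over $\ZZ[1/2]$; see \eqref{oddring}. We do not determine all the cup products involving $2$-primary torsion.
\end{remark}

The proof uses a normal form to write $\tM$ as a bundle over a homogeneous space, with fiber a hypersurface complement $U\subset\CC^6$. Most of the work is at the prime $2$, where we need the equivariant cochains of $U$ and not only its cohomology. These are described in Section~\ref{fiber}. Section~\ref{total} deduces the theorem from that description.

\subsection{Applications: the moduli stack and finite coefficients}

The following corollaries use two formulas from Section~\ref{total}.

\subsubsection*{Cohomology of the moduli stack}
The quotient stack $\mathcal H=[\tM/\PGL(4,\CC)]$ is rationally acyclic, but it has torsion at $2$, $3$ and $5$.

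\begin{corollary}\label{stack}
We have $H^*(\mathcal H;\ZZ[1/2])=\ZZ[1/2][P]/(15P)$ with $\deg P=4$, and
\[\sum_i\dim H^i(\mathcal H;\FF_2)\,t^i=\frac{1+2t^2+t^4-t^5}{(1-t)^2}.\]
\end{corollary}

\begin{proof}
By Lemma~\ref{normal}, $\mathcal H=[U/N]$. The first statement is \eqref{oddstack}, with $P=\theta^2$. For the second, add up the summands in \eqref{modtwo}. Over $BN$, the coefficients $\FF_2$, $\FF_2[\sigma]$ and $\cP$ have Poincar\'e series
\[\frac{1+t+t^2}{(1-t^2)(1-t^4)},\qquad\frac1{(1-t^2)^2},\qquad\frac{1+t+t^2}{1-t^2}.\qedhere\]
\end{proof}

\subsubsection*{The theorem of Das with finite coefficients}

\begin{corollary}
Let $\ell$ be a prime. Each of the maps $\PGL(4,\CC)\to\tM$ and $\pi\colon\tM\to M$ is an isomorphism on $\FF_\ell$-cohomology if and only if $\ell\ge7$.
\end{corollary}

\begin{proof}
The groups $H_1(\PGL(4,\CC))=\ZZ/4$ and $H_1(M)=\ZZ/32$ are cyclic, while $H_1(\tM)=\ZZ/2\oplus\ZZ/32$. This settles $\ell=2$.

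For odd $\ell$ we may replace $\PGL(4,\CC)$ by $G$. By the Serre spectral sequence, a $G$-map is an isomorphism on $H^*(-;\FF_\ell)$ exactly when it is one on $H_G^*(-;\FF_\ell)$. Corollary~\ref{stack} therefore gives the claim for the orbit map. It also gives the claim for $\pi$ when $\ell\ge7$, since $\pi^*$ is then injective by transfer.

For $\ell=3$, the class $c_3$ vanishes in $H^6_G(\tM;\ZZ[1/2])=0$. It is nonzero in $H^6_G(M;\FF_3)$, as one sees by restricting to the automorphism $\mathrm{diag}(\omega,\omega,\omega,1)$ of the Fermat cubic, where $\omega=e^{2\pi i/3}$.

For $\ell=5$, the cubic $zx^2+wy^2+xw^2+yz^2$ and the line $z=w=0$ are preserved by the group of matrices $\mathrm{diag}(\tau,\tau^{-1},\tau^{-2},\tau^2)$ with $\tau^5=1$. The class $P$ restricts nontrivially to this group. The cyclic permutation $(x\,z\,y\,w)$ preserves the cubic, normalizes the group, and acts by $-1$ on $H^4(\ZZ/5;\FF_5)$. So $P$ does not come from $H^4_G(M;\FF_5)$.
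\end{proof}

\section{Integral cohomology of the incidence variety}\label{total}

\subsection{Definitions and setup}\label{setup}

Let $G$ act on the span of $x,y,z,w$, and hence on cubic forms. Identify $\CC^6$ with the family of forms
\[F=zx^2+wy^2+2axw^2+2a'yz^2+bw^3+czw^2+c'z^2w+b'z^3.\]
Completing squares gives $zwF=w(zx+aw^2)^2+z(wy+a'z^2)^2+q$, where
\[q=-a^2w^5+bzw^4+cz^2w^3+c'z^3w^2+b'z^4w-a'^2z^5.\]
The pair $(q,zw)$ is the pair of binary forms that Dolgachev, van Geemen and Kond\=o \cite[\S3]{DGK} attach to a cubic surface with a line. Our normal form is a coordinate version of their construction.

Each surface $F=0$ contains the line $L_0=\{z=w=0\}$ and is smooth along it. So every singular point lies over some $[z:w]\in\PP^1$. Differentiating gives the following description.
\begin{itemize}
\item Over a point with $zw\ne0$ there is one singular point if that point is a multiple root of $q$, and none otherwise.
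\item There are singular points over $z=0$ exactly when $a=b=0$, that is, when $z^2\mid q$. They are $[\pm\sqrt{-c}:0:0:1]$. The case $w=0$ is symmetric.
\end{itemize}
Thus the smooth members form the set $U=\{\Delta\ne0\}$, where $\Delta$ is the discriminant of $q$.

Let $\Gamma\cong\mathrm O(2)\times\CC^\times$ be the subgroup of $G$ generated by
\[\sigma=(x\,y)(z\,w)\quad\text{and}\quad\mathrm{diag}(\lambda^{-1}\tau,\lambda^{-1}\tau^{-1},\lambda\tau^{-2},\lambda\tau^2),\qquad\tau,\lambda\in\CC^\times.\]
Its image in $\PGL(4,\CC)$ is $N=T\rtimes\langle\sigma\rangle$, where the torus $T$ has the two coordinates $\lambda^2\tau^{\pm1}$, exchanged by $\sigma$. The group $N$ acts on $U$, after rescaling $F$ to keep the terms $zx^2+wy^2$. The involution $\sigma$ exchanges primed and unprimed coefficients.

\begin{lemma}\label{normal}
We have $\tM\cong\PGL(4,\CC)\times_NU=G\times_\Gamma U$. In particular, $\tM$ is a bundle with fiber $U$ over $B=G/\Gamma$.
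\end{lemma}

\begin{proof}
Move the line to $L_0$. The part of the equation that is linear in $z,w$ is $zQ_1(x,y)+wQ_2(x,y)$. Smoothness along $L_0$ says that $Q_1,Q_2$ have no common zero, so their pencil contains exactly two squares up to scalars. Hence $\GL(2)\times\GL(2)$ acts transitively on the possible linear parts, and the stabilizer of $zx^2+wy^2$ up to scalars has image $N$. Once the linear part is $zx^2+wy^2$, there is a unique way of adding linear forms in $z,w$ to $x$ and $y$ that removes the monomials $xz^2,xzw,yw^2,yzw$. So the natural map $\PGL(4,\CC)\times_NU\to\tM$ is a bijective morphism of smooth complex varieties.
\end{proof}

We now name some characteristic classes. Let $\xi,\eta\in H^2(BT)$ be the Chern classes of the two coordinates. On $BN$, let $s$ be the Chern class of the character $\lambda^4$ (trivial on $\sigma$), and let $p$ be the second Chern class of the representation induced from $\xi$. They restrict to $\xi+\eta$ and $\xi\eta$. Let $u\in H^1(-;\FF_2)$ and $\epsilon\in H^2(-;\ZZ)$ be the generators for $B\langle\sigma\rangle=\RP^\infty$. Since $N$ is a wreath product,
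\[H^*(BN;\FF_2)=\FF_2[u,s,p]/(us).\]

The coefficients $a,b,c$ have weights $3\xi-2\eta$, $4\xi-2\eta$, $2\xi$, and $\Delta$ has weight $8s$. Let $\delta\in H^1(U;\ZZ)$ and $g,g'\in H^3(U;\ZZ)$ be the pullbacks of the standard generators under
\[\Delta\colon U\to\CC^\times,\qquad(a,b),\ (a',b')\colon U\to\CC^2\setminus0.\]
Then $\delta$ transgresses to $8s$. Over $BT$, the class $g$ transgresses to
\begin{equation}\label{euler}
(3\xi-2\eta)(4\xi-2\eta)=8s\xi+e,\qquad\text{where } e:=4s^2-30p.
\end{equation}
The overall sign of a transgression will play no role.

On $B\Gamma$, let $\mu$ be the Chern class of $\lambda$, and let $\theta$ be the Euler class of $\mathrm O(2)$, which has coefficients twisted by the sign character. Then $s=4\mu$ and $p=4\mu^2-\theta^2$. The inclusion $\Gamma\subset G$ has total Chern class
\[\bigl((1-\mu)^2+\epsilon(1-\mu)-\theta^2\bigr)\bigl((1+\mu)^2+\epsilon(1+\mu)-4\theta^2\bigr).\]
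(The group $H^4(B\mathrm O(2);\ZZ)$ is detected on $\mathrm{SO}(2)$ and $\langle\sigma\rangle$.) Since $2\epsilon=0$, this gives
\begin{equation}\label{chern}
\begin{gathered}
c_2=\epsilon^2-2\mu^2-5\theta^2,\qquad c_3=(6\mu+\epsilon)\theta^2,\\
c_4=\mu^4+\epsilon^2\mu^2-5\theta^2\mu^2+\epsilon\theta^2\mu+4\theta^4.
\end{gathered}
\end{equation}

\subsection{The input from the fiber}

The next two propositions are proved in Section~\ref{fiber}.

\begin{proposition}\label{oddfiber}
We have $2g=2g'$ and $H^*(U;\ZZ[1/2])=\Lambda(\delta,g)$.
\end{proposition}

At the prime $2$, put $R=\ZZ_{(2)}$. We work in the derived category of sheaves of $R$-modules with locally constant cohomology, and use the same letter for a complex and its pullbacks. Write $\cA/2=\cA\otimes^L\FF_2$. All stalks are finitely generated, so a morphism is an isomorphism as soon as it is one on the mod $2$ cohomology of a stalk.

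For a class $r$ of degree $i$, let $\Kos(r)$ be the cone of $r\colon R[-i]\to R$. If $r$ vanishes on the total space of a fibration $f$, then the unit $R\to\mathbf Rf_*R$ extends to $\Kos(r)$. The extension gives a class on the fiber that transgresses to $r$.

Let $\cF$ be the derived direct image of $R$ under $EN\times_NU\to BN$. Its stalk cohomology is $H^*(U;R)$, and
\[H^*(BN;\cF)=H_N^*(U;R),\qquad H^*(B;\cF)=H^*(\tM;R).\]
A complex $A$ of modules over the group ring $R[\sigma]$ defines a complex on $BN$. We write $A^-$ for its twist by the sign character. A morphism $R[\sigma][-i]\to\cA$ is the same as a class in $H^i(BT;\cA)$. Put $J=R[\sigma]/(2-2\sigma)$, with augmentation $\aug\colon J\to R$, and define
\begin{gather*}
\cS=\Kos(8s),\qquad\cY=\mathrm{cone}(e\circ\aug\colon J[-4]\to R),\qquad\cM=\cS\otimes\cY,\\
\cP=\Kos(p)/2,\qquad\cD=\bigl(R\xrightarrow{2(1+\sigma)}R[\sigma]\xrightarrow{1\mapsto2}R^-\bigr)\text{ in degrees }4,5,6.
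\end{gather*}
The cohomology sheaves of $\cD$ are $\ZZ/2$ in degrees $5$ and $6$. So all cohomology with coefficients in $\cD$ or $\cD^-$ is killed by $4$.

\begin{proposition}\label{twofiber}
On $BN$ there are distinguished triangles
\[\cM\to\cF'\to\cP[-3],\qquad\cF'\to\cF\to\cD,\]
both of which split after reduction mod $2$. The composite $\cM\to\cF$ is the cup product of morphisms $\cS\to\cF$ and $\cY\to\cF$ that extend the unit. In particular,
\begin{equation}\label{modtwo}
\cF/2\cong\bigoplus_{i\in\{0,1,2,3,4,6\}}\FF_2[-i]\ \oplus\bigoplus_{i\in\{3,4,5\}}\FF_2[\sigma][-i]\ \oplus\ \cP[-2]\oplus\cP[-3].
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{main} away from $2$}

Take coefficients in $\ZZ[1/2]$, so that $H^*(B\Gamma)=\ZZ[1/2][\theta^2,\mu]$. The class $\delta$ transgresses to $32\mu$, and $g$ transgresses to $30\theta^2$ modulo $\mu$. Proposition~\ref{oddfiber} gives
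\begin{equation}\label{oddstack}
H^*_G(\tM;\ZZ[1/2])=H^*_\Gamma(U;\ZZ[1/2])=\ZZ[1/2][\theta^2]/(15\theta^2).
\end{equation}
Up to homotopy, $\tM$ is a principal $G$-bundle over $E\Gamma\times_\Gamma U$, and the inclusion of a fiber is an orbit map. By \eqref{chern}, its spectral sequence has $d_4a_3=-5\theta^2$, $d_6a_5=0$ and $d_8a_7=4\theta^4$. What survives is $\Lambda(3a_3,a_5,5a_7)$ in column $0$ and $(\ZZ/5)\theta^2\otimes\Lambda(3a_3,a_5)$ in column $4$. Column $0$ is free, and nothing survives in total degree $11$. Therefore
\begin{equation}\label{oddring}
H^*(\tM;\ZZ[1/2])=\Lambda(b_3,b_5,b_7)[P]/(5P,\,P^2,\,Pb_7),\qquad P=\theta^2,
\end{equation}
where $b_3,b_5,b_7$ restrict to $3a_3,a_5,5a_7$ on an orbit. This proves both parts of the theorem over $\ZZ[1/2]$.

\subsection{Twisted cohomology of the base}

Let $\rho\colon B\to\RP^\infty\times\CC\PP^\infty$ be the map defined by $u$ and $\mu$, made into a fibration. Its fiber is $G/\mathrm{SO}(2)$. Put $r=\epsilon^3-12\mu^3$.

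\begin{lemma}\label{base}
We have $\mathbf R\rho_*R\cong(R\oplus R^-[-2])\otimes\Kos(r)\otimes\Kos(\mu^4)$, where the summand $R^-[-2]$ is given by $\theta$. Moreover,
\[H^*(B;\FF_2)=\FF_2[u,\theta,\mu]/(u^6,\ \theta^2+u^4,\ \mu^4).\]
\end{lemma}

\begin{proof}
The classes \eqref{chern} vanish on $B$. Substituting $5\theta^2=\epsilon^2-2\mu^2$ gives
\[5c_3=r,\qquad25(c_4-\mu^2c_2-\mu c_3)=151\mu^4.\]
So $r$ and $\mu^4$ vanish in $H^*(B;R)$. We obtain morphisms from $\Kos(r)$ and $\Kos(\mu^4)$ to $\mathbf R\rho_*R$, and classes $\gamma_5,\gamma_7$ on the fiber that transgress to $r,\mu^4$. Cup product gives a morphism from the stated tensor product. It remains to check that the squarefree monomials in $\theta,\gamma_5,\gamma_7$ form a basis of $H^*(G/\mathrm{SO}(2);\FF_2)$.

In the mod $2$ spectral sequence of $G\to G/\mathrm{SO}(2)\to B\mathrm{SO}(2)$ we have $d_4a_3=\theta^2$, so $E_\infty=\Lambda(\theta,a_5,a_7)$. It is thus enough to show that $\gamma_5\ne0$ and $\gamma_7\notin\{0,\theta\gamma_5\}$. In the mod $2$ spectral sequence of $\rho$, the class $\theta$ is a permanent cycle. Hence $d_6\gamma_5=u^6$ and $d_6(\theta\gamma_5)=\theta u^6$ are nonzero. On the other hand $d_6\gamma_7=0$, and $d_8\gamma_7=\mu^4$ is nonzero in $\FF_2[u,\mu]/(u^6)$. This proves the first claim. The second follows from it and the relation $c_2=0$.
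\end{proof}

For a bounded complex $A$ of $R[\sigma]$-modules, let $C(A)$ be the cone of multiplication by $r$ on the cochains of $\RP^\infty\times\CC\PP^3$ with coefficients in $A$. By the projection formula,
\begin{equation}\label{twosummands}
H^*(B;A)=H^*C(A)\oplus\theta\cdot H^*C(A^-).
\end{equation}

We will repeatedly use the following fact. A complex of $R$-modules is quasi-isomorphic to the sum of its shifted cohomology groups. So a morphism that is divisible by $2^j$ has zero component to and from every summand whose cohomology is killed by $2^j$.

Write $E\{f(t)\}$ for the graded group having as many copies of $E$ in degree $i$ as the coefficient of $t^i$ in $f$. Put $\Pi=1+t^2+t^4+t^6$.

\begin{lemma}\label{coefficients}
The torsion in $H^*C(A)$ is as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
$A$&$\ZZ/2$&$\ZZ/4$&$\ZZ/8$\\
\midrule
$R$&$(t^2+t^4)\Pi$&&$t^6$\\
$J$&$(1+t^2+t^4)\Pi$&$t^6$&\\
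$R^-$&$(t+t^3+t^5)\Pi$&&\\
$J^-$&$(1+t+t^3)\Pi$&$t^5\Pi$&\\
$\cD$&$(t^5+t^6+t^7+t^8+t^9+t^{11})\Pi$&$t^{10}\Pi$&\\
$\cD^-$&$(t^5+t^7+t^8+t^9+t^{10}+t^{11})\Pi$&$t^6\Pi$&\\
\bottomrule
\end{tabular}
\end{center}
In the last four cases there is no free part. For $R$, the free part has basis $\mu^j,\mu^jx_7$ $(0\le j\le2)$, and $\mu^3$ has order $8$. For $J$, it has basis $\mu^j\nu,\mu^jx_7'$ $(0\le j\le2)$, where $\nu=1+\sigma$. The classes $x_7,x_7'$ have degree $7$, and $\aug$ sends $\nu\mapsto2$ and $x_7'\mapsto x_7$.
\end{lemma}

\begin{proof}
We have $H^*(\RP^\infty;R)=R[\epsilon]/(2\epsilon)$ and
\[H^*(\RP^\infty;J)=R\nu\oplus\FF_2[\epsilon](1-\sigma),\qquad\epsilon\nu=0.\]
Tensor these with $R[\mu]/(\mu^4)$. The even cohomology of $C(A)$ is the cokernel of $r$, and the odd cohomology is the kernel of $r$ shifted up by $5$. The kernels are free, with bases $2\mu,2\mu^2,2\mu^3$ and $\nu\mu,\nu\mu^2,\nu\mu^3$. Let $x_7$ and $x_7'$ correspond to $2\mu$ and $\nu\mu$. The claims about $R$ and $J$ follow.

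In general, filter $C(A)$ by powers of $\mu$. The four graded pieces are shifts of the cone of $\epsilon^3$, which computes $H^*(\RP^5;A)$. The only attaching morphism comes from the term $12\mu^3$ and is divisible by $4$. So if $4H^*(\RP^5;A)=0$, the filtration splits, and this accounts for the factor $\Pi$. For $R^-$ and $J^-$, the groups $H^*(\RP^5;A)$ are read off from the cellular complex, whose differentials on $R$ or $J$ are $1+\sigma,1-\sigma,1+\sigma,1-\sigma,1+\sigma$.

Finally, $\cD/2=\FF_2k\oplus\FF_2[\sigma]l\oplus\FF_2o$, with generators of degrees $4,5,6$. So $H^*(\RP^5;\cD/2)$ has a basis consisting of $u^ik$ and $u^io$ $(0\le i\le5)$, together with classes $l_5=\tr l$ and $l_{10}$ coming from $H^*(S^5)$. Here $\tr$ is the transfer. The Bockstein $\beta$ is the sum of the Bocksteins of the three terms and of the maps induced by half the differential of $\cD$. These maps are pullback and transfer for $S^5\to\RP^5$. Put $j=0$ for $\cD$ and $j=1$ for $\cD^-$. Then
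\begin{gather*}
\beta k=juk+l_5,\qquad\beta(u^ik)=(i+j)u^{i+1}k\quad(i>0),\\
\beta l_5=0,\qquad\beta l_{10}=u^5o,\qquad\beta(u^io)=(i+j+1)u^{i+1}o.
\end{gather*}
The image of $\beta$ gives the listed copies of $\ZZ/2$. The homology of $\beta$ has basis
\begin{equation}\label{survivors}
u^5k,\ \ l_{10}+u^4o\quad\text{for }\cD;\qquad\qquad\tr l,\ \ o\quad\text{for }\cD^-.
\end{equation}
The cohomology is killed by $4$, so these classes account for one $\ZZ/4$, in degree $10$ and degree $6$ respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{main} at $2$}

Write $\mathrm B_j(C)$ for the $j$th page of the Bockstein spectral sequence of a complex $C$ of $R$-modules \cite{Bro}, so that $\mathrm B_1(C)=H^*(C/2)$.

\begin{lemma}\label{split}
Let $C'\to C\to C''$ be a distinguished triangle with finitely generated total cohomology. Suppose that $4H^*C''=0$, and that $\mathrm B_j(C)\to\mathrm B_j(C'')$ is onto for $j=1,2$. Then $H^*C\cong H^*C'\oplus H^*C''$.
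\end{lemma}

\begin{proof}
The first pages form a short exact sequence. Its homology sequence shows that the second pages do too. Since $\mathrm B_3(C'')=0$, we get $\mathrm B_j(C')\cong\mathrm B_j(C)$ for $j\ge3$. So the graded dimensions of all pages are additive, and these dimensions determine the groups.
\end{proof}

\subsubsection*{Step 1: the complex $\cY$}
On $B$ we have $e=30\theta^2-56\mu^2=-68\mu^2$. So the attaching morphism of $\cY$ is a unit times $4\mu^2\aug$, and it vanishes on all the torsion summands of its source. Up to units it sends $\nu\mapsto8\mu^2$ and $x_7'\mapsto4\mu^2x_7$. It kills the other four free generators. By \eqref{twosummands} and Lemma~\ref{coefficients}, the torsion in $H^*(B;\cY)$ is
\begin{multline}\label{Ytorsion}
\ZZ/2\{(t^2+2t^3+t^4+3t^5+t^6+2t^7+t^8)\Pi\}\\
\oplus\ZZ/4\{t^9+t^{11}+t^{10}\Pi\}\oplus\ZZ/8\{t^4+t^6\}.
\end{multline}
Let $x_5$ and $x_{12}$ be lifts of $\mu\nu$ and $\mu x_7'$. Rationally $\cY$ is $\Kos(\mu^2)$, so $\mu^2$ acts as zero modulo torsion. Thus $H^*(B;\cY)$ modulo torsion is the free $R[\mu]/(\mu^2)$-module on $1,x_5,x_7,x_{12}$.

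\subsubsection*{Step 2: the complex $\cM$}
We now take the cone of $8s=32\mu$. Since \eqref{Ytorsion} is killed by $8$, it contributes two copies of itself to $H^*(B;\cM)$, one of them shifted up by $1$. The free part contributes
\begin{equation}\label{freepart}
R\{(1+t^3)(1+t^5)(1+t^7)\}\oplus\ZZ/32\{t^2+t^7+t^9+t^{14}\}.
\end{equation}

\subsubsection*{Step 3: the complex $\cP$}
In $H^*(B;\FF_2)$ we have $s=0$ and $p=u^4$. The kernel and cokernel of $u^4$ give
\begin{equation}\label{Ppart}
H^*(B;\cP[-3])=\ZZ/2\{t^3(1+t^5)(1+t^2)(1+t+t^2+t^3)\Pi\}.
\end{equation}
Here $\mathrm B_2=0$. By Proposition~\ref{twofiber} and Lemma~\ref{split}, $H^*(B;\cF')$ is the direct sum of $H^*(B;\cM)$ and \eqref{Ppart}.

\subsubsection*{Step 4: the complex $\cD$}
We apply Lemma~\ref{split} to the second triangle. It splits mod $2$, so only surjectivity on $\mathrm B_2$ needs proof. Use the splitting to regard $k,o$ as classes in $H_N^*(U;\FF_2)$ and $l$ as a class in $H^5_T(U;\FF_2)$. We claim that $u^5k$ and $\theta\tr l$ are killed by $\Sq^1$ in $H^*(\tM;\FF_2)$.

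By \eqref{modtwo}, every class in $H^5_N(U;\FF_2)$ is a transfer plus an element of the ideal $(u,s,p)$. On $\tM$ such a class is killed by $u^5$, because $u$ kills transfers, $u^6=s=0$ and $p=u^4$. Hence
\[\Sq^1(u^5k)=u^6k+u^5\Sq^1k=0.\]
Next, $\Sq^1\theta=u\theta$, so $\Sq^1(\theta\tr l)=\tr(\theta\Sq^1l)$. By \eqref{modtwo}, the class $\Sq^1l\in H_T^6(U;\FF_2)$ is a multiple of $o$ plus an element of the ideal $(\xi,\eta)$. On the double cover of $\tM$ defined by $u$ we have $\xi=\eta=\theta$ and $\theta^2=0$. So $\theta\Sq^1l$ is a multiple of $\theta o$. This class is pulled back from $\tM$, so its transfer is zero. The claim follows.

Now multiply the two cycles by $1,\mu,\mu^2,\mu^3$, and take these eight classes together with their second Bocksteins. By \eqref{survivors} and the split filtration by powers of $\mu$, their images form a basis of the page $\mathrm B_2$ for $H^*(B;\cD)$. Therefore
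\[H^*(\tM;R)\cong H^*(B;\cM)\oplus H^*(B;\cP[-3])\oplus H^*(B;\cD).\]
Adding up, the multiplicities of $\ZZ/2$, $\ZZ/4$ and $\ZZ/8$ are given by
\begin{align*}
&(t^2+4t^3+4t^4+7t^5+7t^6+6t^7+6t^8+4t^9+3t^{10}+4t^{11}+2t^{12}+2t^{13})\Pi,\\
&t^9+t^{10}+t^{11}+t^{12}+(t^8+2t^{10}+t^{11})\Pi,\\
&t^4+t^5+t^6+t^7,
\end{align*}
respectively. With \eqref{freepart} and \eqref{oddring}, this is Table~\ref{answer}. Part (a) is proved.

\subsubsection*{Step 5: the orbit map}
Rationally $J=\QQ$, with $\nu=2$, and $\tM$ has the commutative model
\[\QQ[\theta^2,\mu]\otimes\Lambda(a_3,a_5,a_7,g,\delta),\qquad da_{2i-1}=c_i,\quad dg=e,\quad d\delta=32\mu.\]
The exact sequences of Steps 1 and 2 are those for adjoining $g$ and then $\delta$. Restriction to an orbit kills $\theta^2,\mu,g,\delta$.

By those steps, the generators of $H^*(\tM;R)$ modulo torsion in degrees $3$, $5$, $7$, $8$, $10$, $12$, $15$ have leading terms
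\[\mu\delta,\quad2\mu g,\quad x_7,\quad\mu x_5\delta,\quad\mu x_7\delta,\quad\mu x_7g,\quad\mu x_{12}\delta.\]
Each of these rational cohomology groups is one-dimensional. Call the first generator $x_3$. Then, up to sign, the generators are $x_3$, $x_5$, $x_7$, $x_3x_5$, $x_3x_7$, $\frac12x_5x_7$ and $\frac12x_3x_5x_7$.

We have $d(g+6a_3)=-68\mu^2$ and $d(5a_5+6\mu a_3)=-12\mu^3$. So
\[x_3=\mu\delta+\tfrac8{17}(g+6a_3),\qquad x_5=2\mu(g+6a_3)-\tfrac{34}3(5a_5+6\mu a_3).\]
Up to units of $R$, these restrict to $16a_3$ and $2a_5$. Rationally $C(R)$ is $\QQ[\mu]\otimes\Lambda(\gamma_5,\gamma_7)$, with $d\gamma_5=-12\mu^3$ and $d\gamma_7=\mu^4$. Hence $x_7=2\mu\gamma_5+24\gamma_7$. The proof of Lemma~\ref{base} shows that $\gamma_7$ restricts to a unit multiple of $a_7$. So $x_7$ restricts to a unit multiple of $8a_7$. This proves (b) over $R$, and completes the proof of Theorem~\ref{main}.\qed

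\section{Cohomology of the fiber $U$}\label{fiber}

\subsection{Definitions and plan}

We first bound the Betti numbers of $U$ from above by Vassiliev's method of simplicial resolution \cite{Vas}. We then construct enough equivariant classes to meet the bound.

Let $\Sigma\subset\CC^6\setminus0$ be the set of singular members. Away from the origin $q\ne0$, so $q$ has at most two multiple roots and $F$ has at most four singular points. Let $I_j$ be the space of $F\in\Sigma$ together with an unordered set of $j$ of its singular points. We will see that $I_j$ is a complex manifold of dimension $6-j$.

Replace each $F\in\Sigma$ by the simplex spanned by its singular points. The resulting space maps properly onto $\Sigma$ with contractible fibers. It is filtered by skeleta, and the strata are bundles of open $(j-1)$-simplices over $I_j$. Apply Alexander duality in $\CC^6\setminus0$ and Poincar\'e duality on $I_j$. We get a spectral sequence computing $H^i(U)$ for $0<i<10$, in which
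\[H^{i-j}(I_j;\pm)\quad\text{contributes to}\quad H^i(U).\]
Here $\pm$ denotes the sign local system. Differentials raise $i$ by one and lower $j$, and $d_1$ is the sum over the faces of a simplex. Since $U$ is affine, $H^i(U)=0$ for $i>6$.

\subsection{Case work}

We use the description of the singular points in Section~\ref{setup}.

\begin{description}
\item[I, one point] The map $I_1\to\PP^1$ is a bundle with fiber $\CC^4\setminus0$. Indeed, on the chart $w=1$, the equations $F_x=F_y=F_z=F=0$ determine $a,y,c,b$ from $z$ and $(x,a',b',c')$. The latter vector vanishes exactly over the origin of $\CC^6$.

\item[IIa, two points over distinct points of $\PP^1$] Let $h=h_0w^2+h_1zw+h_2z^2$ vanish at those points of $\PP^1$. There is a unique $(\alpha,\alpha')\ne0$ such that
\[q=-h^2(\alpha^2w+\alpha'^2z),\qquad a=h_0\alpha,\qquad a'=h_2\alpha',\]
and such that the marked point over a root $[z:1]$ has $x=(h_1+h_2z)\alpha$, with the symmetric condition for $\alpha'$. So this part of $I_2$ is a $(\CC^2\setminus0)$-bundle over the complement of a conic in $\PP^2$. That complement is homotopy equivalent to $\RP^2$.

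\item[IIb, two points over $z=0$, or two over $w=0$] The first set is $\{a=b=0,\ c\ne0\}$. We get two copies of $\CC^\times\times\CC^3$. They are components of $I_2$, because a limit of case IIa with both points over $z=0$ has $z^4\mid q$, and hence $c=0$.

\item[III, three points] Two of the points lie over $z=0$ or over $w=0$. In the first case the third point is $[x:\alpha':1:\zeta]$, with $a'=-\zeta\alpha'$ and $q=z^2(w-\zeta z)^2(cw-\alpha'^2z)$. So $(c,\zeta,\alpha')$ are coordinates, and we get two copies of $\CC^\times\times\CC^2$.

\item[IV, four points] Here $a=b=a'=b'=0$ and $cc'\ne0$, so $I_4=(\CC^\times)^2$.
\end{description}
In the last three cases, a loop around any factor $\CC^\times$ transposes two marked points.

\begin{proof}[Proof of Proposition~\ref{oddfiber}]
The $1$-jet of $q$ at $(z,w)=(0,1)$ is the map $(-a^2,b)\colon U\to\CC^2\setminus0$. It pulls the generator back to $2g$. Composing $q$ with a path in $\GL(2,\CC)$ gives a homotopy to $(-a'^2,b')$. So $2g=2g'$.

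Take coefficients in $\FF_\ell$ with $\ell$ odd. Cases IIb, III and IV contribute nothing. In degrees at most $6$, case I contributes one class in each of degrees $1$ and $3$, and case IIa contributes one in degree $4$. No differential can involve these classes. The class of degree $3$ is dual to the fiber of $I_1$ over $z=0$. That fiber covers $\{a=b=0\}$ twice, so the class is $2g$, and $g\ne0$.

The action of the circle $|\lambda|=1$ gives a derivation $\partial$ of degree $-1$ with $\partial\delta=32$. Also $\partial g=0$, since $H^2=0$. Hence $\partial(\delta g)=32g$, and both $\delta$ and $\delta g$ are nonzero. So $U\to\CC^\times\times(\CC^2\setminus0)$ is an isomorphism on $\FF_\ell$-cohomology for every odd $\ell$.
\end{proof}

\begin{lemma}\label{bound}
The mod $2$ Betti numbers of $U$ in degrees $0,\dots,6$ are at most $1,1,2,4,3,3,2$.
\end{lemma}

\begin{proof}
Through degree $6$, the five cases contribute
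\[(t+t^3)+(t^2+\dots+t^6)+2(t^2+t^3)+2(t^3+t^4)+(t^4+2t^5+t^6).\]
This gives the bounds $1,1,3,6,4,3,2$. We exhibit two nonzero differentials.

Take the fundamental class of the component of IIb over $z=0$. Forgetting either marked point sweeps out a dense open subset of the fiber of $I_1$ over $z=0$ exactly once. So $d_1$ sends this class to the generator of $H^2(I_1;\FF_2)$. This lowers the bounds in degrees $2$ and $3$.

Likewise, apply $d_1$ to the fundamental class of the component of III with two points over $z=0$. Its component in IIa is the class of the divisor $h_0=0$, with multiplicity one. This is the hyperplane class, which generates $H^2(\PP^2\setminus\text{conic};\ZZ)=\ZZ/2$. It remains nonzero mod $2$ on the $(\CC^2\setminus0)$-bundle. This lowers the bounds in degrees $3$ and $4$.
\end{proof}

\subsection{Explicit classes}

In this subsection the coefficients are $\FF_2$ unless stated otherwise. Since $2(g-g')=0$ integrally, there are classes $m\in H^2(U)$ with $\Sq^1m=g+g'$. Fix any one of them.

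Following Fuks's treatment of the braid groups \cite{Fuks}, we obtain further classes as Stiefel--Whitney classes of flat bundles. Let $E$ be the real permutation bundle on the five roots of $q$. Let $n\in H^2_N(U)$ be the degree $2$ part of $w(E)/(1+u)$. Let $\chi\in H^4_N(U)$ be $w_4$ of the flat bundle with fibers $H^2(S;\mathbb R)$.

To test these classes, fix a small $\varepsilon>0$ and put
\[K=\{(a,b,c):|c|=1,\ |v_+|=|v_-|=\varepsilon\},\qquad v_\pm=b\pm2a\sqrt{-c}.\]
This is a bundle over the circle $|c|=1$ with fiber a $2$-torus $K_0$. The monodromy exchanges $v_+$ and $v_-$, so $K$ is a closed nonorientable $3$-manifold. The map $\Sq^1\colon H^2(K)\to H^3(K)=\FF_2$ is multiplication by $w_1(K)$, which is evaluation on $K_0$.

The product $K\times K$, with primed coordinates on the second factor, lies in $U$. Indeed, on it $q$ has two simple roots of size $O(\varepsilon)$. They are approximated by the roots of $-a^2+bz+cz^2$, whose discriminant is $v_+v_-$. Similarly, $q$ has two simple roots near $w=0$, and its fifth root is near $-c/c'$. The weights of $a,b,c$ show that $K\times K$ is invariant under the maximal compact subgroup of $N$.

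\begin{lemma}\label{classes}
The following classes are linearly independent in $H^*(U)$:
\[1;\quad\delta;\quad m,n;\quad\delta m,g,g',\Sq^1n;\quad\delta g,\delta g',\chi;\quad mg,mg';\quad gg'.\]
The classes $\chi,mg,mg',gg'$ are dual to the cycles $K_0\times K_0$, $K\times K_0$, $K_0\times K$, $K\times K$. Finally, $pn=p\Sq^1n=0$ in $H_N^*(U)$.
\end{lemma}

\begin{proof}
The map $(a,b)$ sends $K$ to the sphere $4|a|^2+|b|^2=\varepsilon^2$. A point with $ab\ne0$ has exactly one preimage, since the condition $\operatorname{Re}(a\bar b\sqrt{-c})=0$ determines $c$. So $g$ and $g'$ restrict to the top classes of the two factors of $K\times K$. From $\Sq^1m=g+g'$ it follows that $m$ is nonzero on $K_0\times\mathrm{pt}$ and on $\mathrm{pt}\times K_0$. This proves the duality for $mg,mg',gg'$.

The cubic with $a=b=a'=b'=0$ has four nodes, and the values of $F$ at those four points are $v_\pm,v_\pm'$. To first order, these are the equations of the four branches of $\Sigma$. So $K_0\times K_0$ is homotopic to a product of four meridians. Let $\omega_1,\dots,\omega_4$ be the corresponding basis of its first cohomology. By the Picard--Lefschetz formula, the meridians act on $H^2(S;\mathbb R)$ by reflections in four orthogonal vectors. Hence $\chi$ restricts to $\omega_1\omega_2\omega_3\omega_4$. The description of the roots above shows that $\delta$ restricts to $\sum\omega_i$. Independence in degree $4$ now follows by evaluating on $K\times S^1$, $S^1\times K$ and $K_0\times K_0$, where $S^1$ is a coordinate circle of $K_0$.

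The restriction of $m$ to $K_0\times S^1$ is symmetric in $\omega_1,\omega_2$. So it equals $\omega_1\omega_2$ plus a multiple of $(\omega_1+\omega_2)\omega_3$. In either case $\delta m$ restricts to $\omega_1\omega_2\omega_3$. The classes $g,g',\Sq^1n$ vanish on this torus.

On $U$ we have $n=w_2(E)$. On $K\times\mathrm{pt}$ and $\mathrm{pt}\times K$ only two roots are permuted, so $n$ vanishes there. To finish degrees $2$ and $3$, it is therefore enough to show that $\Sq^1n\ne0$. Take a disc in $\CC^\times$. Its unordered configuration space of five points maps to $U$: put $q=-\prod(z-z_iw)$ and choose the square roots $a,a'$ continuously. This space is a classifying space for the braid group $\mathrm{Br}_5$. The class $n$ is nonzero on the torus of two disjoint half twists. By Arnold \cite{Arn}, $H^2(\mathrm{Br}_5;\ZZ)=0$ and $H^3(\mathrm{Br}_5;\ZZ)=\ZZ/2$. So $\Sq^1$ is injective on $H^2(\mathrm{Br}_5)$, and $\Sq^1n\ne0$.

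For the last claim, let $U_0=U\cap\{a=a'=0\}$. Its equivariant class is the Euler class of the representation $(a,a')$. This is $p$ mod $2$, as one checks on $T$ and $\langle\sigma\rangle$. By the projection formula, it suffices to show that $n$ vanishes in $H_N^2(U_0)$. On $U_0$, the roots $z=0$ and $w=0$ span a summand of $E$ with total class $1+u$. The complement is a permutation bundle for $\mathfrak S_3$. Its $w_2$ is zero, because $H^*(\mathfrak S_3)$ injects into $H^*(\mathfrak S_2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{twofiber}}

We replace $N$ by its maximal compact subgroup.

\subsubsection*{The morphism $\cM\to\cF$}
By Proposition~\ref{oddfiber} and Lemmas~\ref{bound} and~\ref{classes}, we have $H^1(U;R)=R\delta$ and $H^2(U;R)=0$. So $\Delta$ identifies $\cS$ with $\tau_{\le2}\cF$, and $\tau_{\le3}\cF$ is the cone of a morphism $H^3(U;R)[-4]\to\cS$. Composing with the map $J\to H^3(U;R)$, $1\mapsto g$, gives $\kappa\colon J[-4]\to\cS$. We claim that $\kappa$ is $e\circ\aug$ followed by the unit $R\to\cS$.

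Consider the resolution
\begin{equation}\label{resolution}
0\to R^-\xrightarrow{2-2\sigma}R[\sigma]\to J\to0.
\end{equation}
By \eqref{euler}, the two morphisms agree on $R[\sigma]$, that is, in $H^4(BT;\cS)$. So their difference comes from $H^3(BN;\cS\otimes R^-)$. The spectral sequence of $BT\to BN\to\RP^\infty$ shows that $H^2(BN;R^-)$ embeds in $H^2(BT;R)$, so $8s$ is injective on it. It also shows that $H^3(BN;R^-)=H^3(\RP^\infty;R^-)$. Hence the difference comes from a class $\psi\in H^3(\RP^\infty;R^-)$.

The involution $\sigma$ fixes the point of $U$ with $a=a'=1$ and all other coefficients zero. Over $B\langle\sigma\rangle$, this point gives a retraction $\cS\to\cF\to R$, and the retraction kills $\kappa$. The class $e$ is divisible by $2$, so it also vanishes on $B\langle\sigma\rangle$. Thus $\psi$ maps to zero under the isomorphism
\[H^3(\RP^\infty;R^-)\cong\operatorname{Ext}^4_{R[\sigma]}(J,R)\]
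given by \eqref{resolution}. So $\psi=0$, as claimed.

We obtain a morphism $\cY\to\cF$ extending the unit, and by cup product a morphism $\cM\to\cF$. Since $e$ is even, \eqref{resolution} gives
\[\cY/2=\FF_2\oplus\FF_2[-2]\oplus\FF_2[\sigma][-3].\]
On stalks, its basis maps to $1,m,g,g'$, for some $m$ with $\Sq^1m=g+g'$. We use this $m$ from now on. It lifts to $H^2_N(U;\FF_2)$. Likewise $\cS/2=\FF_2\oplus\FF_2[-1]$. So the basis of the stalk of $\cM/2$ maps to $1,m,g,g'$ and their products with $\delta$.

\subsubsection*{The morphism $\cF\to\cD$}
Let $\cF_K$ be the complex on $BT$ defined by the $T$-space $K$. Truncation gives
\[\cF_K\to H^3(K;R)[-3]\simeq(R\xrightarrow{2}R),\]
a constant complex in degrees $2,3$. For a complex $\cA$ of flat sheaves on $BT$, the product $\cA\otimes\sigma^*\cA$ descends along the double cover $BT\to BN$. By the K\"unneth formula, this construction turns $\cF_K$ into the complex of the $N$-space $K\times K$. It turns $(R\xrightarrow{2}R)$ into $\cD$. So restriction to $K\times K$ gives a morphism $\cF\to\cD$. On mod $2$ stalk cohomology, it is evaluation on the four cycles in Lemma~\ref{classes}.

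The class $\chi$ is $N$-equivariant, and $mg$ lifts to a $T$-equivariant class. The class $gg'$ lifts to an $N$-equivariant class, namely the Evens norm \cite{Eve} of a $T$-equivariant lift of $g$. These lifts define a morphism $\cD/2\to\cF/2$. By Lemma~\ref{classes}, its composite with $\cF/2\to\cD/2$ is an isomorphism. Let $\cF'$ be the fiber of $\cF\to\cD$. The second triangle of the proposition then splits mod $2$.

The cohomology sheaves of $\cM$ lie in degrees at most $4$, and those of $\cD$ lie in degrees at least $5$. So $\cM\to\cF$ lifts to $\cF'$. Let $\cN$ be the cone of the lift.

\subsubsection*{The remaining piece}
Since $pn=p\Sq^1n=0$, the classes $n$ and $\Sq^1n$ extend to morphisms from $\cP[-2]$ and $\cP[-3]$. Altogether we have
\[\Phi\colon\cM/2\oplus\cD/2\oplus\cP[-2]\oplus\cP[-3]\to\cF/2.\]
On stalks, the basis of the source maps to the fourteen classes of Lemma~\ref{classes} and to two further classes $n_5,n_6$, of degrees $5$ and $6$. By Lemma~\ref{bound}, $\Phi$ is an isomorphism on stalks in degrees at most $4$.

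Consider the Serre spectral sequence for $H_T^*(U;\FF_2)$. The fourteen classes are permanent cycles. So nothing hits row $2$ before $d_4$, and $d_4n_5=pn$ is nonzero on $E_4$. Hence $n_5$ is independent of $mg,mg'$, and these three classes span $H^5(U;\FF_2)$. It follows that nothing hits row $3$ before $d_4$. So $d_4n_6=p\Sq^1n$ is nonzero on $E_4$, and $n_6$ is independent of $gg'$. By Lemma~\ref{bound}, $\Phi$ is an isomorphism. This proves \eqref{modtwo}. It also shows that $\cM\to\cF'\to\cN$ splits mod $2$, with
\[\cN/2\cong\cP[-2]\oplus\cP[-3].\]

Let $f$ be the composite $\cN\to\cN/2\to\cP[-3]$. The stalk of $\cN$ has mod $2$ cohomology in degrees $2,3,5,6$, and the Bockstein of $n$ is nonzero in it. So its integral cohomology in degrees at most $4$ is a single $\ZZ/2$ in degree $3$, on which $f$ is an isomorphism. Hence $f/2$ is an isomorphism on stalks in degrees $2$ and $3$. Both the source and the target of $f/2$ are isomorphic to $\cP[-2]\oplus\cP[-3]$. Naturality of the two differentials $d_4$ above shows that $f/2$ is an isomorphism in degrees $5$ and $6$ as well. Thus $\cN\cong\cP[-3]$.\qed

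\end{document}
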